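\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage{algorithm,algpseudocode}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ath}{\operatorname{ath}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hz}{\hat{z}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\cJ}{\mathcal{J}}

\title[A conservative symplectic integrator for the KNdS geodesic equation]{Motion constants in a Kerr--Newman--de Sitter spacetime: an explicit symplectic integrator preserving all of them, with application to shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

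\begin{document}

\begin{abstract}
We construct an integrator for the geodesic equation of a rotating Kerr--Newman--(anti) de Sitter black hole which is explicit, symplectic and symmetric, and which conserves the rest mass, the energy, the angular momentum and Carter's constant exactly. It uses only elementary functions, and its formulae are regular on the rotation axis and at turning points. It applies to photons for any cosmological constant $\Lambda$, and to massive charged particles when $\Lambda=0$.

We prove that the scheme is the exact flow of a function of the motion constants. It follows that its error grows at most linearly, uniformly near the photon shell, that order $2m$ is reached with $2m$ stages, and that the shadow it computes has no truncation error.

For massive particles with $\Lambda\ne0$, we give an explicit symplectic variant, and we show that no rational scheme can conserve all the constants.
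\end{abstract}

\maketitle

\section*{Introduction and motivation}

An image of a black hole is computed by following a large number of light rays. The most informative ones circle the hole many times, and a small error in their motion constants may turn an escaping ray into a captured one. It is therefore desirable that the integrator respect both these constants and the Hamiltonian structure of the equations.

For the Kerr--Newman--(anti) de Sitter (KNdS) spacetime, the usual methods were compared by Garnier \cite{garnier}. All the symplectic schemes tested there break down near the rotation axis. The recommended method is to give Carter's equations to a general solver, which conserves the constants only approximately. A faster method, based on Weierstrass' function $\wp$, is obtained for non-rotating holes.

Many other approaches exist for Kerr-type metrics: implicit symmetric methods \cite{seyrich}, explicit symplectic splittings \cite{wu21,wu22,wu24}, and implicit schemes conserving the Hamiltonian \cite{bacchini}; see also \cite{minesaki} for conservative schemes for St\"ackel systems. There are also exact solutions in terms of elliptic or hyperelliptic functions and integrals \cite{hackmann,kraniotis,gralla,CHM,bakun}.

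What does the present scheme add? There are three points.

First, one no longer has to choose between symplecticity and conservation. The splittings of \cite{wu21,wu22,wu24} do not conserve the Hamiltonian exactly, and the scheme of \cite{bacchini} is neither explicit nor symplectic. Ours is explicit, symplectic on the full eight-dimensional phase space, and conserves all four constants. To our knowledge, no elementary scheme with these properties was known, even for the Kerr metric. The obstruction of Ge and Marsden \cite{ge-marsden} does not apply, as it assumes that there is no further integral.

Second, the axis needs no special treatment. The angular step is written in Cartesian variables on the sphere, and it never divides by $\sin\theta$.

Third, no special function is evaluated, whatever the spin. Once two square roots have been computed for the orbit, the variables $r$ and $\cos\theta$ are advanced by the four arithmetic operations. The variables $t$ and $\phi$ need a few logarithms or arctangents.

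The construction rests on older ideas. Translations on the level curves of an integrable system are a classical source of discretizations, with or without the name of B\"acklund transformation \cite{moser-veselov,BLS,HKR,tsiganov}. Our update of $r$ and $\cos\theta$ is the Biermann--Weierstrass formula, brought to black hole geodesics in \cite{CM,CHM}, with $\wp$ replaced by an algebraic quantity. The way our generating function separates is a classical analogue of Erd\'elyi's kernels for Heun's equation \cite{erdelyi}. The new part is the choice of that algebraic quantity, for which the increments of $t$ and $\phi$ that make the step symplectic are elementary, together with the regular form of the step on the sphere.

We proceed as follows. In \S\ref{reminders}, we recall Carter's separation and choose variables that are regular on the axis. The radial and angular Hamiltonians have a common form, for which we build the scheme in \S\ref{onedim}. The two steps are assembled in \S\ref{integrator}, where the main result, Theorem \ref{main}, is proved. Error bounds and shadows are the subject of \S\ref{accuracy}, and \S\ref{massive} deals with massive particles when $\Lambda\neq0$. Two computational proofs are deferred to Appendix \ref{proofs}. All statements concern exact arithmetic, and we report no numerical experiment.

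\section{The Kerr--Newman--(anti) de Sitter Hamiltonian}\label{reminders}

\subsection{Reminders on Carter's separation}
We keep the conventions of \cite{garnier}. The black hole has mass $M>0$, Kerr parameter $a$ and charge $Q$. Put $\lambda:=\Lambda/3$, $\beta:=\lambda a^2$ and $\chi:=1+\beta$, assume that $\chi>0$, and let
\[\Sigma:=r^2+a^2\cos^2\theta,\quad\Delta_r:=(1-\lambda r^2)(r^2+a^2)-2Mr+Q^2,\quad\Delta_\theta:=1+\beta\cos^2\theta>0.\]
Consider a particle of charge $e$, with $\mu=-1$ if it is massive and $\mu=0$ if it is a photon. In Boyer--Lindquist coordinates, set $E:=-p_t$, $L:=p_\phi$ and
\[W_r:=\chi(E(r^2+a^2)-aL)+eQr,\qquad W_\theta:=\chi(aE\sin\theta-L/\sin\theta).\]
The Hamiltonian $\mathcal H$ of the particle satisfies (\cite{carter}, \cite[Appendix A.2]{garnier})
\[\mathcal K:=\Sigma\left(\mathcal H-\tfrac{\mu}{2}\right)=K_r+K_\theta,\]
where
\begin{equation}\label{KK}
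2K_r=\Delta_rp_r^2-\frac{W_r^2}{\Delta_r}-\mu r^2,\qquad 2K_\theta=\Delta_\theta p_\theta^2+\frac{W_\theta^2}{\Delta_\theta}-\mu a^2\cos^2\theta.
\end{equation}
The functions $K_r,K_\theta,E,L$ are in involution. The trajectories are the orbits of $\mathcal K$ in the level $\mathcal K=0$, on which Carter's constant is $\kappa=2K_\theta=-2K_r$. They are parametrized by the \emph{Mino time} $\tau$ \cite{mino}, related to the affine parameter $\ell$ by $\dd\ell=\Sigma\,\dd\tau$. A dot denotes $\dd/\dd\tau$.

We fix an open interval $\cJ\subset\,]0,\infty[$ on which $\Delta_r\ne0$, for instance the exterior region. The phase space is $\mathcal P:=T^*(\R\times\cJ\times\Sph^2)$, axis included.

\subsection{Regular variables on the sphere}
Define
\[z:=\cos\theta,\quad\zeta:=\ee^{\ii\phi}\sin\theta,\quad y_z:=-\Delta_\theta p_\theta\sin\theta,\quad\eta:=\ee^{\ii\phi}\left(\Delta_\theta p_\theta\cos\theta+\frac{\ii\chi L}{\sin\theta}\right).\]
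Then $\mathbf n=(\zeta,z)$ is a point of the unit sphere of $\mathbb C\times\R$, and
\begin{equation}\label{zetaeta}
\bar\zeta\eta=-zy_z+\ii\chi L.
\end{equation}
Identify the momentum with a tangent vector $\varpi$ using the round metric, and let $\mathbf e_z=(0,1)$. We have $(\eta,y_z)=\chi\varpi-\beta\varpi_z(\mathbf e_z-z\mathbf n)$. This is an automorphism of $T_{\mathbf n}\Sph^2$, with eigenvalues $\Delta_\theta$ and $\chi$, which depends analytically on $\mathbf n$. Hence $(\zeta,z,\eta,y_z)$ describe the whole of $T^*\Sph^2$.

\textbf{Until \S\ref{massive}, we assume that $\mu\lambda=0$.} Put
\[\widetilde E:=\chi E-\lambda aL,\qquad N:=a^2(\chi\widetilde E^2+\mu).\]
Decomposing $W_\theta^2/\Delta_\theta$ into partial fractions in $z^2$ gives
\begin{equation}\label{Ktheta}
2K_\theta=(1-z^2)\Delta_\theta p_z^2+\frac{\chi L^2z^2}{1-z^2}-\frac{Nz^2}{\Delta_\theta}+\chi^2(aE-L)^2,
\end{equation}
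where $p_z=-p_\theta/\sin\theta$ is conjugate to $z$. Since $y_z^2+|\eta|^2=(y_z^2+\chi^2L^2)/(1-z^2)$, this also reads
\begin{equation}\label{Kreg}
2K_\theta=\frac{y_z^2+|\eta|^2}{\chi}-\chi L^2+\frac{\beta y_z^2/\chi-Nz^2}{\Delta_\theta}+\chi^2(aE-L)^2.
\end{equation}
In particular, $K_\theta$ is analytic on $\mathcal P$.

\section{A conservative scheme for one separated motion}\label{onedim}

Throughout this section, $(x,p)$ and $(q,P)\in\R^2\times\R^2$ are canonical variables, and
\begin{equation}\label{K}
K=\frac12\left(\Delta_1\Delta_2\,p^2-\frac{V_1}{\Delta_1}-\frac{V_2}{\Delta_2}\right).
\end{equation}
Here $\Delta_1,\Delta_2,V_1,V_2$ are real polynomials in $x$ of degree at most two. The $\Delta_i$ are fixed and not proportional, and the coefficients of the $V_i$ are polynomials in $P$. The variable $x$ runs over an open interval $\cJ$ on which $\Delta_1\Delta_2\ne0$. The pair $(i,j)$ stands for $(1,2)$ or $(2,1)$.

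All our maps are analytic near $\{h=0\}$, where $h$ is the step. A statement holds \emph{for small $h$} if it holds on any compact set of the other variables, as soon as $|h|$ is less than a bound depending on that set. A hat marks the value after one step, and $\hat f:=f(\hx)$.

\subsection{The Biermann--Weierstrass formula and the step for $x$}
Let $y:=\Delta_1\Delta_2p=\dot x$. Regarding $K$ and $P$ as constants, put
\[U_1:=V_1+2K\Delta_1,\qquad U_2:=V_2,\qquad R:=U_1\Delta_2+U_2\Delta_1.\]
Then $y^2=R(x)$ and $\dot y=R'(x)/2$. Write $R=a_0x^4+4a_1x^3+6a_2x^2+4a_3x+a_4$, and let $\wp$ be the Weierstrass function with invariants
\[g_2=a_0a_4-4a_1a_3+3a_2^2,\qquad g_3=a_0a_2a_4+2a_1a_2a_3-a_2^3-a_0a_3^2-a_1^2a_4.\]

\begin{theo}[Biermann--Weierstrass, see {\cite[\S 20.6]{WW}} and \cite{CM}]\label{BW}
Let $x(\tau)$ solve $\ddot x=R'(x)/2$ with initial data $(x,y)$ such that $y^2=R(x)$, and put $u:=x(\tau)-x$. For small $\tau\ne0$, with $R$ and its derivatives evaluated at $x$, we have
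\begin{gather}
u=\frac{-y\wp'(\tau)+\frac12R'\left(\wp(\tau)-\frac1{24}R''\right)+\frac1{24}RR'''}{2\left(\wp(\tau)-\frac1{24}R''\right)^2-\frac1{48}RR''''},\label{BW1}\\
u^2\wp(\tau)=\tfrac12\left(y\dot x(\tau)+R\right)+\tfrac14R'u+\tfrac1{24}R''u^2.\label{BW2}
\end{gather}
\end{theo}
Multiple roots of $R$ and the case $y=0$ are covered by continuity, because $\tau^2\wp(\tau)$ is analytic in $(\tau,g_2,g_3)$ near $\tau=0$.

Rather than computing $\wp(h)$, we prescribe the value of $\wp$. The quantity
\begin{equation}\label{s}
s:=\frac1{12}\sum_{(i,j)}\left(U_i'\Delta_j'-U_i''\Delta_j-U_i\Delta_j''\right)
\end{equation}
does not depend on $x$, as differentiation shows. Define a number $Y$ and polynomials $Z,D,B$ by
\begin{gather*}
Y:=\sqrt{(1+sh^2)^3-\tfrac14h^4g_2(1+sh^2)-\tfrac14h^6g_3},\qquad Z:=1+h^2\left(s-\tfrac1{24}R''\right),\\
D:=Z^2-\tfrac1{96}h^4RR'''',\qquad B:=\tfrac14ZR'+\tfrac1{48}h^2RR'''.
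\end{gather*}
They depend only on $h$, $K$ and $P$. The step is
\begin{equation}\label{step}
v=\frac{Yy+hB(x)}{D(x)},\qquad\hx=x+hv,\qquad\hy=\frac{D(\hx)v+hB(\hx)}{Y}.
\end{equation}
With $Y=D=1$ and $B=R'/4$, this would be the velocity Verlet scheme.

\begin{lem}\label{sampling}
There is an analytic function $\delta(h,K,P)=h+O(h^3)$, odd in $h$, with the following property. For small $h$ and real $x,y$ such that $y^2=R(x)$, we have $(\hx,\hy)=(x(\delta),\dot x(\delta))$. Moreover,
\begin{equation}\label{euler}
2y\hy+\sum_{(i,j)}\left(U_i\hD_j+\hat U_i\Delta_j\right)=4v^2.
\end{equation}
\end{lem}
\begin{proof}
The function $\wp(\tau)^{-1/2}=\tau+O(\tau^5)$ is odd and analytic. So $\wp(\delta)=h^{-2}+s$ has a solution $\delta$ as stated, and the Weierstrass equation gives $\wp'(\delta)=-2Y/h^3$. Multiplying the numerator and denominator of (\ref{BW1}) by $h^4/2$, we get $x(\delta)=\hx$. The same formula, applied at the end point with time $-\delta$, gives $vD(\hx)=Y\dot x(\delta)-hB(\hx)$. Hence $\dot x(\delta)=\hy$.

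Next, with $u=hv$, equation (\ref{BW2}) becomes
\[2y\hy+2R+R'u+\left(\tfrac16R''-4s\right)u^2=4v^2.\]
By (\ref{s}), the coefficient of $u^2$ is $\frac12\sum(U_i''\Delta_j+U_i\Delta_j'')$. Thus (\ref{euler}) follows from Taylor's formula for $\hD_j$ and $\hat U_i$.
\end{proof}

\subsection{The step for the cyclic variables}\label{cyclic}
For a polynomial $f$, introduce the symmetric polynomial
\[[f]_i:=\frac{\Delta_i\hat f-\hD_if}{\hx-x},\]
and put $J_i:=[\Delta_j]_i$, so that $J_2=-J_1$. Let $b_i(x,\hx)$ be the solution of
\begin{equation}\label{b}
b_i^2=\Delta_i\hD_i+\tfrac14h^2J_i[V_i]_i
\end{equation}
that equals $\Delta_i(x)$ when $h=0$ and $\hx=x$. The reason for the choice (\ref{s}) is that $b_i$ involves $V_i$ but not $V_j$, and that it is rational along the scheme.

\begin{lem}\label{blemma}
Along the step (\ref{step}), we have
\begin{equation}\label{brat}
b_i=\frac{D\hD_i+\hat D\Delta_i+h^2[B]_i}{2Y}\qquad\text{and}\qquad y\hD_i+\hy\Delta_i=2vb_i.
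\end{equation}
Consequently, if $\dd\alpha_i:=\dd x/\Delta_i+\dd\hx/\hD_i$, then wherever $hJ_1\ne0$,
\begin{equation}\label{pdx}
\hat p\,\dd\hx-p\,\dd x=\frac2h\left(\frac{b_1}{J_1}\dd\alpha_1+\frac{b_2}{J_2}\dd\alpha_2\right).
\end{equation}
\end{lem}
\begin{proof}
Call $b$ the fraction in (\ref{brat}). From $Yy=Dv-hB$ and $Y\hy=\hat Dv+h\hat B$, we get $y\hD_i+\hy\Delta_i=2vb$. Square this, and use $y^2=R$, $\hy^2=\hat R$ and (\ref{euler}). The terms containing $U_j$ cancel, leaving
\[4v^2b^2=4v^2\Delta_i\hD_i+(\Delta_i\hat U_i-\hD_iU_i)(\Delta_i\hD_j-\hD_i\Delta_j)=v^2\left(4\Delta_i\hD_i+h^2[U_i]_iJ_i\right).\]
As $[\Delta_i]_i=0$, we have $[U_i]_i=[V_i]_i$. So $b$ satisfies (\ref{b}) where $v\ne0$, and everywhere by continuity. It equals $\Delta_i$ at $h=0$, whence $b=b_i$.

Solving the two equations $y\hD_i+\hy\Delta_i=2(\hx-x)b_i/h$ for $y$ and $\hy$ yields
\[p=-\frac2h\sum_i\frac{b_i}{J_i\Delta_i},\qquad\hat p=\frac2h\sum_i\frac{b_i}{J_i\hD_i},\]
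which is (\ref{pdx}).
\end{proof}

The increments of $q$ will be derivatives, with respect to $P$, of a primitive of (\ref{pdx}). To write them down, choose a \emph{base point} $x_i\in\R$ such that neither $\Delta_i$ nor its polar form
\[\Delta_i^\circ(x):=\Delta_i(x_i)+\tfrac12\Delta_i'(x_i)(x-x_i)\]
vanishes on some interval $\cJ_i$ containing $x_i$ and $\cJ$. If $\Delta_i$ has non-real roots, we take for $x_i$ their real part. Otherwise any $x_i\in\cJ$ will do, since $(\Delta_i^\circ)^2-\Delta_i(x_i)\Delta_i=\frac14\mathrm{disc}(\Delta_i)(x-x_i)^2\geq0$.

For the next definition, translate $x$ so that $x_i=0$, and write
\[\Delta_i=c(1-\nu_1x)(1-\nu_2x),\qquad b_i^0:=b_i(0,0).\]
The $\nu_k$ may be complex, equal or zero. For $f$ of degree at most two, let $\tilde f(\nu):=\nu^2f(1/\nu)$. We use the elementary function
\[\ath(\Omega,T):=\frac{\operatorname{artanh}(\sqrt\Omega\,T)}{\sqrt\Omega}=T+\frac{\Omega T^3}{3}+\frac{\Omega^2T^5}{5}+\cdots.\]
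Put
\[T(\nu):=\frac h2\cdot\frac{[x^2]_i}{b_i+b_i^0(1-\nu x)(1-\nu\hx)},\qquad G(\nu):=\tilde f(\nu)\,\ath\left(\tilde\Delta_j(\nu)\tilde V_i(\nu),T(\nu)\right),\]
and finally
\begin{equation}\label{I}
I_i[f]:=\frac{hf(0)}{2c}+\frac{G(\nu_2)-G(\nu_1)}{c\,(\nu_2-\nu_1)}.
\end{equation}
If $\nu_1=\nu_2$, the difference quotient of $G$ is replaced by $G'(\nu_1)$. The step is completed by
\begin{equation}\label{qstep}
\hat P=P,\qquad\hat q^A=q^A-I_1\!\left[\frac{\partial V_1}{\partial P_A}\right]-I_2\!\left[\frac{\partial V_2}{\partial P_A}\right]\qquad(A=1,2).
\end{equation}
The following result is proved in Appendix \ref{proofI}.

\begin{lem}\label{Ilemma}
The function $I_i[f]$ of $(x,\hx,P,h)$ is real analytic near $\{x=\hx\in\cJ_i,\ h=0\}$. It is odd in $h$ and symmetric in $x,\hx$. For fixed $P$ and $h$, it is characterized by
\begin{equation}\label{dI}
\dd I_i[f]=\frac h4\,\frac{[f]_i}{b_i}\,\dd\alpha_i,\qquad I_i[f](x_i,x_i)=\frac h2\,\frac{f(x_i)}{\Delta_i(x_i)}.
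\end{equation}
Moreover, the following $1$-form in the variables $(x,\hx,P)$ is closed wherever $hJ_i\ne0$:
\[\sigma_i:=\frac2h\,\frac{b_i}{J_i}\,\dd\alpha_i+\sum_AI_i\!\left[\frac{\partial V_i}{\partial P_A}\right]\dd P_A.\]
\end{lem}

\subsection{Symplecticity and the modified Hamiltonian}

\begin{theo}\label{onedim_theo}
Let $\Phi_h$ be the map defined by (\ref{step}) and (\ref{qstep}). There is an analytic function $F_h(K,P)=hK+O(h^3)$, odd in $h$ and satisfying $\partial F_h/\partial K=\delta$, such that $\Phi_h$ is the time-one flow of $F_h$ for small $h$.
\end{theo}
\begin{proof}
By Lemma \ref{sampling}, the map $\Phi_h$ preserves $K$. Equations (\ref{step}) are unchanged by $(x,y,h)\leftrightarrow(\hx,\hy,-h)$, while $I_i[f]$ changes sign. Hence $\Phi_{-h}=\Phi_h^{-1}$.

By (\ref{pdx}) and (\ref{qstep}), the form $\sigma_1+\sigma_2$ pulls back to phase space as
\[\hat p\,\dd\hx-p\,\dd x-\sum_A(\hat q^A-q^A)\,\dd P_A.\]
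It is closed, which means that
\[\dd\hat p\wedge\dd\hx+\sum_A\dd P_A\wedge\dd\hat q^A=\dd p\wedge\dd x+\sum_A\dd P_A\wedge\dd q^A.\]
This holds where $hJ_1\ne0$. That set is dense, because $J_1(x,x)$ is the Wronskian of $\Delta_1$ and $\Delta_2$. So $\Phi_h$ is symplectic.

Let $\Psi_h$ be the time-one flow of $F_h^0:=\int_0^K\delta(h,k,P)\,\dd k$. It acts on $(x,p,P)$ as $\Phi_h$ does, and both maps commute with the translations of $q$. Therefore $\Psi_h^{-1}\circ\Phi_h$ is a translation $q\mapsto q+\mathbf d(x,p,P,h)$. Being symplectic, it satisfies $\sum\dd P_A\wedge\dd\mathbf d^A=0$. Thus $\mathbf d$ is independent of $(x,p)$, and it is the gradient of an analytic function $f_h(P)$ with $f_h(0)=0$. So $\Phi_h$ is the time-one flow of $F_h:=F_h^0+f_h$. As $\Phi_h$ and $\Psi_h$ are both inverted by $h\mapsto-h$, the function $f_h$ is odd in $h$.

It remains to see that $\mathbf d$ has no term of order $h$. For $h=0$ and $\hx=x$, equation (\ref{dI}) reads $\dd(I_i[f]/h)=\frac12\dd(f/\Delta_i)$. Hence $I_i[f]=hf/(2\Delta_i)+O(h^2)$ along the scheme, and $\hat q-q=h\,\partial K/\partial P+O(h^2)$. The same is true for $\Psi_h$. So $f_h=O(h^2)$, and $f_h=O(h^3)$ by parity.
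\end{proof}

\section{The integrator in the KNdS spacetime}\label{integrator}

We now apply \S\ref{onedim} twice, with $q=(t,\phi)$ and $P=(-E,L)$. We assume that $\Delta_r$ has no triple root. This excludes only the case where three horizons merge; extremal black holes are allowed.

\subsection{The radial step}
If $\lambda=0$, take $\Delta_1=\Delta_r$ and $\Delta_2=1$. If $\lambda\ne0$, write $\Delta_r=\Delta_1\Delta_2$ with coprime real quadratic factors, keeping any real double root within one factor. This is possible because $\Delta_r$ has no non-real double root. Indeed, having no cubic term, it would then be proportional to $(r^2+\mathrm{const})^2$, contradicting $M>0$.

Since $\mu\lambda=0$, the polynomial $V:=W_r^2+\mu r^2\Delta_r$ has degree at most four. There is thus a unique decomposition
\[V=V_1\Delta_2+V_2\Delta_1,\qquad\deg V_1\le1,\quad\deg V_2\le2,\]
and $K_r$ has the form (\ref{K}), with $x=r$ and $y=y_r:=\Delta_rp_r$. We denote by $\Phi_h^r$ the resulting step. It fixes $(z,y_z)$ and multiplies $\zeta$ and $\eta$ by $\ee^{\ii(\hat\phi-\phi)}$. The angle depends only on $(r,y_r,E,L)$, so $\Phi_h^r$ is analytic on the axis.

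\subsection{The angular step and the rotation axis}
By (\ref{Ktheta}), the function $K_\theta$ has the form (\ref{K}) for $x=z\in\,]{-1},1[$ and $y=y_z$, with
\[\Delta_1=1-z^2,\quad\Delta_2=1+\beta z^2,\quad V_1=-\chi L^2z^2-\chi^2(aE-L)^2\Delta_1,\quad V_2=Nz^2.\]
We take $0$ for both base points, and we call the step $\Phi_h^\theta$. Formula (\ref{step}) is regular at $z=\pm1$, provided that $K_\theta$ is computed from (\ref{Kreg}). The increment of $\phi$ is not, and we rewrite it.

With $\hz$, $\hy$ given by (\ref{step}) and $b_2$ by (\ref{brat}), define
\begin{gather*}
\varepsilon:=\frac{h\chi L}{2},\qquad\vartheta:=\frac1{2Y}\left(D+\hat D+h^2\,\frac{\hat B-B}{\hz-z}\right),\\
I_\theta:=\frac h4\,\ath\left(\frac{h^2\beta\chi N}{4},\ \frac{(z+\hz)^2}{\Delta_2\hD_2+(1-\beta z\hz)b_2}\right).
\end{gather*}
Here $\vartheta$ is a polynomial in $z$ and $\hz$. Let $\zeta^*$ and $\eta^*$ be given, in this order, by
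\begin{equation}\label{sphere}
\left\{\begin{array}{l}
(1+\ii\varepsilon)\,\zeta^*=\left(\vartheta-\frac h2y\hz\right)\zeta+\frac h2(1+z\hz)\,\eta,\\[.6em]
\frac h2(1+z\hz)\,\eta^*=\left(\vartheta+\frac h2\hy z\right)\zeta^*-(1-\ii\varepsilon)\,\zeta.
\end{array}\right.
\end{equation}

\begin{prop}\label{axis}
The step $\Phi_h^\theta$ is given by (\ref{step}), (\ref{sphere}) and
\begin{equation}\label{angstep}
\left\{\begin{array}{l}
\hat t=t-ha\chi^2(aE-L)+2a^2\chi^2\widetilde E\,I_\theta,\\[.4em]
\psi=-h\chi^2(aE-L)+2a\beta\chi\widetilde E\,I_\theta,\\[.4em]
\hat\zeta=\ee^{\ii\psi}\zeta^*,\qquad\hat\eta=\ee^{\ii\psi}\eta^*.
\end{array}\right.
\end{equation}
For small $h$, these formulae are analytic on all of $\mathcal P$, including the axis.
\end{prop}
The proof is in Appendix \ref{proofaxis}.

\subsection{The full scheme}
The integrator is $\Phi_h:=\Phi_h^\theta\circ\Phi_h^r$. It is written out in Algorithm \ref{algo}. All square roots in $Y$ and $b_i^0$ depend on the motion constants alone, so they are computed once.

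\begin{algorithm}
\caption{Conservative symplectic scheme}\label{algo}
\begin{algorithmic}[1]
\Require $h\neq0$ and an initial point $(t,r,y_r,\zeta,z,\eta,y_z,E)$
\State compute $L$, $K_r$, $K_\theta$ from (\ref{zetaeta}), (\ref{KK}), (\ref{Kreg})
\State compute $Y,D,B$ for each of the two motions, and the radial $b_1^0,b_2^0$
\For{$n=0,1,\dotsc$}
\State advance $(r,y_r)$ by (\ref{step})
\State shift $t$ and rotate $(\zeta,\eta)$ according to (\ref{brat}), (\ref{I}), (\ref{qstep})
\State advance $(z,y_z)$ by (\ref{step})
\State advance $(t,\zeta,\eta)$ by (\ref{sphere}), (\ref{angstep})
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theo}\label{main}
Assume that $\chi>0$, $M>0$, $\mu\lambda=0$ and that $\Delta_r$ has no triple root. For small $h$, the explicit map $\Phi_h$ is analytic on $\mathcal P$, and it is the time-one flow of an analytic function
\[F_h=F^r_h(K_r,E,L)+F_h^\theta(K_\theta,E,L)=h\mathcal K+O(h^3),\]
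which is odd in $h$. Moreover:
\begin{enumerate}
\item The scheme is symplectic, symmetric and of order two. If $eQ=0$, it is also reversible under the change of sign of all momenta.
\item It preserves $K_r$, $K_\theta$, $E$ and $L$. In particular, along the numerical solution issued from a point of $\{\mathcal K=0\}$, the four constants $\mathcal H$, $E$, $L$, $\kappa$ are exactly conserved.
\item The maps $\Phi_h$ commute with each other and with the exact flow.
\item In ingoing Kerr coordinates, $\Phi_h$ extends analytically across the horizons.
\end{enumerate}
\end{theo}
\begin{proof}
Away from the axis, Theorem \ref{onedim_theo} shows that $\Phi_h^r$ and $\Phi_h^\theta$ are the time-one flows of functions $F_h^r$ and $F_h^\theta$ as stated. The two steps and the two flows are analytic on $\mathcal P$ near $h=0$. Their Taylor coefficients in $h$ agree on a dense set, so they agree everywhere. Since $K_r,K_\theta,E,L$ are in involution, the composition is the flow of $F_h$. This gives (1), (2) and (3), except for reversibility.

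If $eQ=0$, then all the $V_i$ are even in $P$. The substitution $(y,P,h)\mapsto(-y,-P,-h)$ then fixes $\hx$ and the increments (\ref{qstep}), and it changes the sign of $\hy$. This is reversibility.

For (4), use the coordinates $\bar t,\bar\phi$ defined by $\dd\bar t=\dd t+\chi(r^2+a^2)\dd r/\Delta_r$ and $\dd\bar\phi=\dd\phi+a\chi\,\dd r/\Delta_r$. Add the exact form $Qr\,\dd r/\Delta_r$ to the electromagnetic potential $\frac{Qr}{\chi\Sigma}(\dd t-a\sin^2\theta\,\dd\phi)$, which makes it regular. The radial momentum becomes $\bar p=p_r+W_r/\Delta_r$, so that
\[2K_r=\Delta_r\bar p^2-2W_r\bar p-\mu r^2,\]
while $K_\theta$, $E$ and $L$ keep their expressions. Thus $F_h$ and its flow are analytic across $\{\Delta_r=0\}$.
\end{proof}

\section{Accuracy and application to shadowing}\label{accuracy}

\subsection{Global error and higher orders}
We measure errors with a Riemannian distance on $\mathcal P$ that is invariant under translations of $t$. The exact flow of $\mathcal K$ is denoted by $\varphi_\tau$.

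\begin{cor}\label{error}
Fix a compact interval $\cJ_0\subset\cJ$ and $\Gamma>0$. There are $h_0,C>0$ with the following property. Let $0<h<h_0$ and $n\ge0$, and let $\xi\in\mathcal P$ satisfy $|E|,|L|,|K_r|,|K_\theta|\le\Gamma$. If the exact orbit of $\xi$ has $r(\tau)\in\cJ_0$ for $0\le\tau\le(1+Ch^2)nh$, then
\[\operatorname{dist}\left(\Phi_h^n(\xi),\varphi_{nh}(\xi)\right)\le Ch^2\cdot nh.\]
\end{cor}
\begin{proof}
Let $\mathcal C$ be the set of points with $r\in\cJ_0$ whose four constants are bounded by $\Gamma$. By (\ref{KK}) and (\ref{Ktheta}), it is compact modulo translations of $t$. On $\mathcal C$, the map $\Phi_h$ is the product of the commuting flows of $K_r,K_\theta,E,L$, for times given by the partial derivatives of $F_h$. These times are
\[\delta_r=h+O(h^3),\qquad\delta_\theta=h+O(h^3),\qquad O(h^3),\qquad O(h^3),\]
uniformly on $\mathcal C$, and they are the same at every step. By induction, the $k$-th iterate has radius $r(k\delta_r)$ and lies in $\mathcal C$ for $k\le n$. We then pass from $\varphi_{nh}(\xi)$ to $\Phi_h^n(\xi)$ by following each of the four flows for a time $O(nh^3)$. This path stays in $\mathcal C$, where the four vector fields are bounded.
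\end{proof}

The constants depend neither on $n$ nor on the orbit. In particular, no exponential factor appears for rays that stay arbitrarily long near the unstable spherical photon orbits.

For a general method, the number of order conditions for a composition grows exponentially with the order \cite[Chap. III]{HLW}. Here the steps commute, and it grows linearly.

\begin{cor}\label{order}
For every $m\ge1$, there are real numbers $\gamma_1,\dots,\gamma_{2m}$, independent of the black hole, such that $\Phi_{\gamma_1h}\circ\cdots\circ\Phi_{\gamma_{2m}h}$ has order $2m$. This scheme has the other properties listed in Theorem \ref{main}, and it satisfies Corollary \ref{error} with $h^{2m}$ in place of $h^2$.
\end{cor}
\begin{proof}
The composition is the flow of $\sum_kF_{\gamma_kh}$. As $F_h$ is odd in $h$, this sum is $h\mathcal K+O(h^{2m+1})$ as soon as $\sum\gamma_k=1$ and $\sum\gamma_k^{2l-1}=0$ for $2\le l\le m$. The earlier proofs then apply.

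To solve these equations, first put $\gamma_{m+k}=-k$ for $1\le k\le m$. The map sending $(\gamma_1,\dots,\gamma_m)$ to the sums $\sum_{k\le2m}\gamma_k^{2l-1}$, $1\le l\le m$, vanishes at $(1,\dots,m)$. Its Jacobian matrix there, $((2l-1)k^{2l-2})_{l,k}$, is invertible by Vandermonde's formula. So it takes a value $(\epsilon,0,\dots,0)$ with $\epsilon\ne0$. Now divide all the $\gamma_k$ by $\epsilon$.
\end{proof}

\subsection{Shadows}
In backward ray tracing, a pixel is black if its ray reaches a stopping radius $r_1$, at or inside the event horizon, before it reaches the celestial sphere $r=r_2$. Only the recursion (\ref{step}) for $(r,y_r)$ is needed to decide this. It never divides by $\Delta_r$, and its quartic is $R=W_r^2-\kappa\Delta_r$.

\begin{cor}\label{shadow}
Consider a compact family of light rays starting at radii in $]r_1,r_2[$, with $R(r_1)\ne0$ and $R(r_2)\ne0$ for each of them. There is $h_0>0$ such that, for $0<|h|<h_0$ and every ray of the family, the numerical radii leave $[r_1,r_2]$ if and only if the exact ray does, and they first do so through the same end.
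\end{cor}
\begin{proof}
By Lemma \ref{sampling}, the numerical radii are the exact values $r(n\delta_r)$, up to and including the first one outside $[r_1,r_2]$. By compactness, $|R|$ is bounded below near both ends, uniformly over the family. So a ray that reaches an end crosses it, and it stays beyond that end for a Mino time $\tau_0>0$ independent of the ray. It suffices that $|\delta_r|<\tau_0$.
\end{proof}

Thus no pixel is misclassified, however close it lies to the edge of the shadow.

\begin{rem}
The condition at $r_1$ is automatic if $r_1>0$ and $\Delta_r(r_1)<0$. Indeed $\kappa\ge0$ for photons, and $\kappa=0$ forces $W_r=\chi E\Sigma$ with $E\ne0$.
\end{rem}

\section{Massive particles with a cosmological constant}\label{massive}

We now assume that $\mu\lambda\ne0$, and still that $\Delta_r$ has no triple root. The radial motion is then hyperelliptic \cite{hackmann}.

\subsection{An explicit symplectic variant}
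Write $\mathcal K=\mathcal K^0-\mu\Sigma/2$, where $\mathcal K^0$ is obtained by setting $\mu=0$ in (\ref{KK}). Theorem \ref{main} applies to $\mathcal K^0$ for any charge $e$, and it provides a scheme $\Phi_h^0$. The flow $\Upsilon_\tau$ of $-\mu\Sigma/2$ fixes the position and acts by
\[y_r\mapsto y_r+\tau\mu r\Delta_r,\qquad(\eta,y_z)\mapsto(\eta,y_z)+\tau\mu a^2z\Delta_\theta\,(-z\zeta,\,1-z^2).\]

\begin{prop}
The scheme $\Upsilon_{h/2}\circ\Phi_h^0\circ\Upsilon_{h/2}$ is explicit, symplectic, symmetric and of order two. It is analytic on the axis, and it conserves $E$ and $L$.
\end{prop}
\begin{proof}
Each factor is explicit, symplectic, symmetric and analytic on $\mathcal P$, and it conserves $E$ and $L$. The composition is palindromic and consistent with $\mathcal K$, hence of order two.
\end{proof}

\subsection{An obstruction to rational conservative schemes}
The polynomial $R=W_r^2+(\mu r^2+2K_r)\Delta_r$ is now a sextic. If $W_r$ and $\Delta_r$ have no common root, then $R$ has a multiple root only when $-2K_r$ is a critical value of $W_r^2/\Delta_r+\mu r^2$. So its roots are simple for generic values of the constants.

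\begin{prop}\label{nogo}
Let $\Psi_h$ be a scheme that preserves $E$, $L$, $K_r$ and tends to the identity as $h\to0$. Fix these constants so that $R$ has simple roots and is positive somewhere in $\cJ$, and fix $t$ and the angular variables. Suppose that, for each $h$, the new values of $(r,y_r)$ are rational functions of the old ones. Then $\Psi_h$ leaves $(r,y_r)$ unchanged for small $h$. In particular, it is not consistent.
\end{prop}
\begin{proof}
The scheme induces a rational map from the curve $y_r^2=R(r)$ to itself. This curve has genus two. By the Riemann--Hurwitz formula, the map is constant or an automorphism, and by Hurwitz's theorem there are finitely many automorphisms. Choose two distinct real points of the curve over $\cJ$, the first of which is fixed by no non-trivial automorphism. For small $h$, both are moved arbitrarily little. This rules out the constant maps and all automorphisms but the identity.
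\end{proof}

The coefficients of the rational functions may depend in any way on $h$ and on the constants, as they do in (\ref{step}). So the hypothesis $\mu\lambda=0$ of Theorem \ref{main} is sharp for schemes of this kind.

\section{Conclusions}

\subsection{Summary}
For light rays in a KNdS spacetime, and for charged massive particles in a Kerr--Newman spacetime, Algorithm \ref{algo} is explicit, symplectic, exactly conservative and regular on the axis. It thus combines properties that were spread over the different methods of \cite{garnier}, or absent from them, and it extends the use of the Weierstrass equation to rotating holes without evaluating $\wp$.

The numerical solution samples the exact radial and polar motions. Its only errors are a constant relative error on each of the two clocks and a constant drift in $t$ and $\phi$. All of them are $O(h^2)$, or $O(h^{2m})$ after composition.

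\subsection{Discussion and perspectives}
We have not studied rounding errors or execution times, and we make no claim about them. The difference quotients in (\ref{I}) and (\ref{sphere}) should be evaluated with care when $\nu_1$ is close to $\nu_2$ or when $h$ is very small. The admissible step depends on the range of $r$, since infinity is reached in finite Mino time.

Across a horizon, the recursion for $r$ and $\cos\theta$ remains valid as written. For the Kerr coordinates $\bar t$ and $\bar\phi$, we have proved analyticity but have not given formulae free of removable singularities.

Finally, \S\ref{onedim} only uses the form (\ref{K}) of the separated Hamiltonians. It would be natural to apply it to light rays around accelerating black holes or black holes with a NUT charge.

\appendix
\section{Some proofs}\label{proofs}

Both proofs use the following integral. If $\Pi(w)$ is a polynomial of degree at most two and $\pi_2$ is its coefficient of $w^2$, then for $w$ near a point $w_0$ where $\Pi\neq0$,
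\begin{equation}\label{int}
\int_{w_0}^w\frac{\dd w}{\sqrt\Pi}=2\ath\left(\pi_2,\frac{w-w_0}{\sqrt{\Pi(w)}+\sqrt{\Pi(w_0)}}\right).
\end{equation}
Indeed, Euler's substitution $T=(w-w_0)/(\sqrt{\Pi(w)}+\sqrt{\Pi(w_0)})$ turns the integrand into $2\,\dd T/(1-\pi_2T^2)$. We also note that $\ath(k^2\Omega,T/k)=\ath(\Omega,T)/k$.

\subsection{Proof of Lemma \ref{Ilemma}}\label{proofI}
We take $x_i=0$. For $h=0$ and $\hx=x\in\cJ_i$, we have
\[b_i+b_i^0(1-\nu_kx)^2=2(1-\nu_kx)\Delta_i^\circ(x)\ne0.\]
So $G$ is analytic near $\nu_1$ and $\nu_2$, and $T=O(h)$ there. The difference quotient in (\ref{I}) is analytic and symmetric in $(\nu_1,\nu_2)$. It is therefore analytic in the coefficients of $\Delta_i$, and real when they are real. The parity, the symmetry and the value at the base point, where $[x^2]_i=0$, are clear from the formula.

The remaining assertions are analytic identities, once $\dd\sigma_i$ is multiplied by $hJ_i^2$. By continuity in the coefficients of $\Delta_1,\Delta_2$ and analytic continuation along $\cJ_i$, it suffices to prove them near $x=\hx=0$, assuming that $\rho:=\nu_2-\nu_1\ne0$ and $J_i(0,0)\ne0$.

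Put $\omega_k:=(1-\nu_kx)(1-\nu_k\hx)$ and $w:=\omega_1/\omega_2$. Modulo $\Delta_i$, a polynomial $f$ of degree at most two equals
\[\rho^{-2}\left(\tilde f(\nu_2)(1-\nu_1x)^2+\tilde f(\nu_1)(1-\nu_2x)^2\right).\]
We have $[(1-\nu_1x)^2]_i=c\rho\omega_1$ and $[(1-\nu_2x)^2]_i=-c\rho\omega_2$. Therefore
\begin{equation}\label{brackets}
[f]_i=\frac{c\,\omega_2}{\rho}\left(\tilde f(\nu_2)w-\tilde f(\nu_1)\right),\qquad\Delta_i\hD_i=c^2\omega_2^2w,\qquad\dd\alpha_i=\frac{\dd w}{c\rho w}.
\end{equation}
It follows that $b_i=\omega_2\sqrt{\Pi(w)}$, where $\sqrt{\Pi(1)}=b_i^0$ and
\[\Pi(w)=c^2w+\left(\frac{hc}{2\rho}\right)^2\left(\tilde\Delta_j(\nu_2)w-\tilde\Delta_j(\nu_1)\right)\left(\tilde V_i(\nu_2)w-\tilde V_i(\nu_1)\right).\]
Hence
\begin{equation}\label{integrand}
\frac h4\,\frac{[f]_i}{b_i}\,\dd\alpha_i=\frac h{4\rho^2}\left(\tilde f(\nu_2)-\frac{\tilde f(\nu_1)}{w}\right)\frac{\dd w}{\sqrt\Pi}.
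\end{equation}
Write $\Omega:=\tilde\Delta_j\tilde V_i$. The first formula of (\ref{brackets}) gives $\omega_1-\omega_2=\rho[x^2]_i/c$. So (\ref{int}), applied in the variables $w$ and $1/w$ respectively, yields
\[\int_1^w\frac{\dd w}{\sqrt\Pi}=\frac{4\rho}{hc}\ath\left(\Omega(\nu_2),T(\nu_2)\right),\qquad\int_1^w\frac{\dd w}{w\sqrt\Pi}=\frac{4\rho}{hc}\ath\left(\Omega(\nu_1),T(\nu_1)\right).\]
The integral of (\ref{integrand}) from the base point is thus $(G(\nu_2)-G(\nu_1))/(c\rho)$. This proves (\ref{dI}).

Finally, (\ref{brackets}) shows that $b_i/J_i$ depends only on $w$ and $P$, and that $\dd\alpha_i$ depends only on $w$. We may therefore define
\[S_i(w,P):=\frac2h\int_1^w\frac{b_i}{J_i}\,\dd\alpha_i+\frac{hV_i(0)}{2c}.\]
By (\ref{b}), we have
\[\frac{\partial}{\partial P_A}\left(\frac{b_i}{J_i}\right)=\frac{h^2}{8b_i}\left[\frac{\partial V_i}{\partial P_A}\right]_i.\]
Comparing with (\ref{dI}), we get $\partial S_i/\partial P_A=I_i[\partial V_i/\partial P_A]$. Hence $\sigma_i=\dd S_i$.\qed

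\subsection{Proof of Proposition \ref{axis}}\label{proofaxis}
Suppose first that $|z|<1$. We have $[z^2]_1=[z^2]_2=z+\hz$ and $J_1=\chi(z+\hz)$, so that
\[b_1^2=\Delta_1\hD_1-\varepsilon^2(z+\hz)^2,\qquad b_2^2=\Delta_2\hD_2-k(z+\hz)^2,\qquad k:=\tfrac14h^2\chi N.\]
By (\ref{dI}), $I_1[\Delta_1]=h/2$. Moreover $\partial_EN=2a^2\chi^2\widetilde E$ and $\partial_LN=-2a\beta\chi\widetilde E$. Thus (\ref{qstep}) gives the value of $\hat t$ in (\ref{angstep}), together with
\[\hat\phi-\phi=\Theta+\psi,\qquad\Theta:=2\chi L\,I_1[z^2],\]
provided that $I_\theta=I_2[z^2]$.

To check this equality, put $w:=(z+\hz)^2/(\Delta_2\hD_2)$. Then
\[\dd w=\frac{2(z+\hz)(1-\beta z\hz)}{\Delta_2\hD_2}\,\dd\alpha_2,\qquad1-\beta w=\frac{(1-\beta z\hz)^2}{\Delta_2\hD_2},\qquad1-kw=\frac{b_2^2}{\Delta_2\hD_2}.\]
Near $z=\hz=0$, we deduce from (\ref{dI}) that
\[\dd I_2[z^2]=\frac h8\,\frac{\dd w}{\sqrt{(1-\beta w)(1-kw)}}.\]
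So (\ref{int}) gives $I_2[z^2]=I_\theta$ there. The denominator in $I_\theta$ equals $2\Delta_\theta>0$ when $h=0$, and the equality extends by analyticity.

Next, take $\alpha_1=\operatorname{artanh}z+\operatorname{artanh}\hz$. Then $\sinh\alpha_1$ and $\cosh\alpha_1$ are the quotients of $z+\hz$ and $1+z\hz$ by $(\Delta_1\hD_1)^{1/2}$. By (\ref{dI}),
\[\Theta=\int_0^{\alpha_1}\frac{\varepsilon\sinh\alpha\,\dd\alpha}{\sqrt{1-\varepsilon^2\sinh^2\alpha}}=\arcsin\frac{\varepsilon\cosh\alpha_1}{\sqrt{1+\varepsilon^2}}-\arcsin\frac{\varepsilon}{\sqrt{1+\varepsilon^2}}.\]
For the true step $\Phi_h^\theta$, the number $\zeta^*:=\ee^{-\ii\psi}\hat\zeta=\hD_1^{1/2}\ee^{\ii(\phi+\Theta)}$ therefore satisfies
\begin{equation}\label{prod}
(1+\ii\varepsilon)\,\bar\zeta\zeta^*=b_1+\ii\varepsilon(1+z\hz).
\end{equation}
Now (\ref{step}) gives $y+\hy=2v\vartheta$, and we have the polynomial identity
\[y\hD_1+\hy\Delta_1+(\hz-z)(1+z\hz)zy=\Delta_1\left(y+\hy-(\hz-z)y\hz\right).\]
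Divide it by $2v$ and use (\ref{brat}). We obtain the first of the following expressions, and the second follows by the symmetry $(z,y,h)\leftrightarrow(\hz,\hy,-h)$:
\[b_1=\Delta_1\left(\vartheta-\tfrac h2y\hz\right)-\tfrac h2(1+z\hz)zy=\hD_1\left(\vartheta+\tfrac h2\hy z\right)+\tfrac h2(1+z\hz)\hz\hy.\]
In view of (\ref{zetaeta}) and $|\zeta|^2=\Delta_1$, the first expression turns (\ref{prod}) into the first line of (\ref{sphere}), multiplied by $\bar\zeta$. Likewise, with $\eta^*:=\ee^{-\ii\psi}\hat\eta$, the second expression turns the conjugate of (\ref{prod}) into the second line, multiplied by $\overline{\zeta^*}$. This proves the formulae away from the axis.

At $h=0$, the denominators $D$, $Y$, $1+\ii\varepsilon$, $1+z\hz$ and that of $I_\theta$ are positive on all of $\mathcal P$. The right-hand side of the second line of (\ref{sphere}) vanishes at $h=0$, so its quotient by $h$ is analytic. Hence the formulae are analytic on the axis as well.\qed

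\end{document}
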